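\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\D}{\,\mathrm{d}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\n}{\mathbf{n}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\sG}{\mathsf{G}}
\newcommand{\sP}{\mathsf{P}}
\newcommand{\sO}{\mathsf{O}}

\begin{document}

\title[A Szeg\H{o} theorem for Cauchy biorthogonal polynomials]{Strong asymptotics of Cauchy biorthogonal polynomials on disjoint or touching intervals: the exact Szeg\H{o} condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


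\begin{abstract}
We prove a Szeg\H{o} theorem for Cauchy biorthogonal polynomials on two bounded intervals which may share an end point. For arbitrary measures, the scaled biorthogonality constants converge to an explicit limit. The limit is positive if and only if the logarithms of the densities are integrable against a vector equilibrium measure, and in that case the polynomials have strong asymptotics, both off and on the intervals. At a common end point $c$ this condition involves the weight $|x-c|^{-2/3}$, and the classical weight $|x-c|^{-1/2}$ is not enough. The results extend to multi-level Hermite-Pad\'e polynomials of any number of measures, uniformly over all non-increasing multi-indices.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{Cauchy biorthogonal polynomials}
For a bounded interval $\Delta_j=[a_j,b_j]$ we put
\[
\Omega_j=\overline{\C}\setminus\Delta_j,\qquad \rho_j(x)=|(x-a_j)(x-b_j)|,\qquad \D\omega_j(x)=\frac{\D x}{\pi\sqrt{\rho_j(x)}}\quad\text{on }\Delta_j .
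\]
Suppose that $\Delta_1$ and $\Delta_2$ are disjoint or meet in a single point. Let $\sigma_1,\sigma_2$ be finite positive measures on them, with infinite supports and with $\iint|x-y|^{-1}\D\sigma_1(x)\D\sigma_2(y)<\infty$. The Cauchy biorthogonal polynomials of Bertola, Gekhtman and Szmigielski \cite{BGS1} are the monic polynomials $P_n,Q_n$ of degree $n$ for which
\begin{equation}\label{biort}
\iint\frac{P_k(x)Q_n(y)}{x-y}\D\sigma_1(x)\D\sigma_2(y)=\pm K_n\delta_{k,n},\qquad K_n>0 .
\end{equation}

Gonz\'alez Ricardo and L\'opez Lagomasino \cite[Theorem 1.1]{GL1} found the strong asymptotics of $P_n$ and $Q_n$ when the intervals are disjoint and Szeg\H{o}'s condition holds:
\begin{equation}\label{classical}
\int\log\sigma_j'\D\omega_j>-\infty\qquad\text{for every } j .
\end{equation}
Here $\sigma_j'$ is the density of the absolutely continuous part of $\sigma_j$. Their later result \cite[Theorem 1.4]{GL2} is the most general one that we know. It treats chains of $m$ measures along straight rays of multi-indices, and covers the Nikishin systems studied by Aptekarev \cite{Apt}. Related theorems concern Angelesco systems \cite{ADY} and relative asymptotics \cite{LL}. All these papers give sufficient conditions, and all require neighboring intervals to be disjoint.

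Touching supports occur already in the setting of \cite{BGS1}, where the kernel is $1/(x+y)$ and both measures live on $[0,\infty)$. The algebraic theory of Nikishin systems extends to them \cite{FL}. Strong asymptotics, however, seem to be known only for special analytic weights, such as those of Laguerre type \cite{BB} (see also \cite{BGS2}) and of Jacobi-Pi\~neiro type \cite{KLS}.

We remove the separation of the intervals and find the exact condition on the measures. Write $V^\mu(z)=-\int\log|z-x|\D\mu(x)$. Let $\lambda_1,\lambda_2$ be the equilibrium probability measures constructed in \eqref{lambda}. They satisfy
\[
2V^{\lambda_1}-V^{\lambda_2}=2\gamma_1\ \text{ on }(a_1,b_1),\qquad 2V^{\lambda_2}-V^{\lambda_1}=2\gamma_2\ \text{ on }(a_2,b_2)
\]
with constants $\gamma_1,\gamma_2$. Put $\Phi_j(z)=\exp\int\log(z-x)\D\lambda_j(x)$.

\begin{theorem}\label{thm1}
For every pair $(\sigma_1,\sigma_2)$ as above,
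\begin{equation}\label{norm2}
\lim_n e^{2n(\gamma_1+\gamma_2)}K_n=4\pi^2\exp\left(\int\log\bigl(\sqrt{\rho_1/\rho_2}\,\sigma_1'\bigr)\D\lambda_1+\int\log\bigl(\sqrt{\rho_2}\,\sigma_2'\bigr)\D\lambda_2\right).
\end{equation}
The limit is finite, and it is positive if and only if
\begin{equation}\label{S}
\int\log\sigma_j'\D\lambda_j>-\infty\qquad\text{for every } j .
\end{equation}
If \eqref{S} holds, then
\begin{equation}\label{asym2}
\lim_n\frac{P_n}{\Phi_1^n}=\frac{\sG_1^*}{\sG_1^*(\infty)},\qquad \lim_n\frac{Q_n}{\Phi_2^n}=\frac{\sG_2}{\sG_2(\infty)},
\end{equation}
locally uniformly in $\Omega_1$ and $\Omega_2$, respectively. The Szeg\H{o} functions $\sG_2$ and $\sG_1^*$ are given in \eqref{G} and Subsection \ref{sec:thm1}. If \eqref{classical} holds but \eqref{S} fails, neither sequence in \eqref{asym2} has a subsequence which converges locally uniformly in its domain.
\end{theorem}

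For disjoint intervals, \eqref{S} is the same as \eqref{classical}. The hypothesis of \cite{GL1} is then necessary as well as sufficient for $K_n$ to have the order $e^{-2n(\gamma_1+\gamma_2)}$. For $\Delta_1=[0,b]$ and $\Delta_2=[a,0]$, Lemma \ref{density} shows that \eqref{S} means
\[
\int_0^b\frac{\log\sigma_1'(x)\D x}{x^{2/3}(b-x)^{1/2}}>-\infty,\qquad \int_a^0\frac{\log\sigma_2'(x)\D x}{|x|^{2/3}(x-a)^{1/2}}>-\infty .
\]
For instance, let $\D\sigma_1=\exp(-x^{-t})\D x$ and $\D\sigma_2=\D x$, with $0<t<1/2$. Then \eqref{classical} holds, but the limits \eqref{asym2} exist only when $t<1/3$. So the statement of \cite[Theorem 1.1]{GL1} becomes false if one merely lets the intervals touch. Proposition \ref{riesz} shows that \eqref{classical} cannot be omitted from the last assertion of Theorem \ref{thm1}.

\subsection{Multi-level Hermite-Pad\'e polynomials}
Theorem \ref{thm1} is a case of a result on chains. Let $m\ge2$, and let $\Delta_1,\dots,\Delta_m$ be bounded intervals such that consecutive ones have at most one common point. Let $\sigma_j$ be a finite positive measure with infinite support in $\Delta_j$, and assume that
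\begin{equation}\label{finite}
\int\!\cdots\!\int\frac{\D\sigma_1(x_1)\cdots\D\sigma_m(x_m)}{|x_1-x_2|\cdots|x_{m-1}-x_m|}<\infty .
\end{equation}
We consider multi-indices $\n=(n_1,\dots,n_m)$ with $n_1\ge\dots\ge n_m\ge0$, and put $d_j=n_1+\dots+n_j$. Limits in $\n$ are taken along an arbitrary sequence with $n_1\to\infty$.

By Lemma \ref{zeros} there is a unique monic polynomial $\cA_{\n,m}$ of degree $d_m$ such that, for $1\le j\le m$,
\begin{equation}\label{ML}
\int x^k\cA_{\n,j}(x)\D\sigma_j(x)=0,\quad 0\le k<n_j,\qquad\text{where}\quad\cA_{\n,j-1}(z):=\int\frac{\cA_{\n,j}(x)}{z-x}\D\sigma_j(x).
\end{equation}
Up to sign, these are the forms of the multi-level Hermite-Pad\'e problem of \cite{Lys,GL2}. The function $\cA_{\n,j}$ vanishes at exactly $d_j$ points of $(a_j,b_j)$. Let $Q_{\n,j}$ be the monic polynomial of degree $d_j$ with these zeros, and put
\[
K_\n=\Bigl|\int x^{n_1}\cA_{\n,1}(x)\D\sigma_1(x)\Bigr|,\qquad W_j=2\pi\sqrt{\rho_j/\rho_{j+1}}\;\sigma_j',\qquad \rho_{m+1}\equiv1 .
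\]
The equilibrium measures $\lambda_j$, the constants $\gamma_{\n,j}$ and the comparison functions $\Phi_{\n,j}$ are defined in \eqref{lambda}--\eqref{Phi}. They do not depend on the $\sigma_j$.

\begin{theorem}\label{thm2}
Let $\sigma_1,\dots,\sigma_m$ be as above.
\begin{itemize}
\item[(a)] We have
\[
\lim_\n e^{2(\gamma_{\n,1}+\dots+\gamma_{\n,m})}K_\n=\exp\sum_{j=1}^m\int\log W_j\D\lambda_j .
\]
The limit is finite, and it is positive if and only if \eqref{S} holds.
\item[(b)] Assume \eqref{S}, and put $\Psi_{\n,j}=\Phi_{\n,j}\sG_j/\sG_j(\infty)$ with $\sG_j$ as in \eqref{G}. Then $Q_{\n,j}/\Psi_{\n,j}\to1$ locally uniformly in $\Omega_j$. For each compact interval $I\subset(a_j,b_j)$, with boundary values taken from above,
\begin{equation}\label{inside}
\lim_\n\int_I\left|\frac{Q_{\n,j}(x)-2\re\Psi_{\n,j}(x)}{\Psi_{\n,j}(x)}\right|^2\D x=0 .
\end{equation}
\item[(c)] If \eqref{classical} holds and \eqref{S} fails, no subsequence of $Q_{\n,m}/\Phi_{\n,m}$ converges locally uniformly in $\Omega_m$.
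\end{itemize}
\end{theorem}

When consecutive intervals are disjoint and the ratios $n_j/d_m$ are constant, the first assertion of (b) is in \cite[Theorem 1.4]{GL2}. Like that paper, we do not treat multi-indices which fail to be non-increasing. For those, the equilibrium measures need not fill the intervals.

\subsection{Orthogonal polynomials with varying measures}
The proofs rest on a result for one interval $\Delta=[a,b]$, with $\Omega,\rho,\omega$ defined as before. For real $\varphi\in L^1(\omega)$, let $\sP[\varphi]$ be its Poisson integral in $\Omega$. Let $\sO[\varphi]$ be the holomorphic function in $\Omega$ with $\log|\sO[\varphi]|=\sP[\varphi]$ and $\sO[\varphi](\infty)>0$. Put
\[
\ell(z)=1+\log^+\bigl(1/\dist(z,\Delta)\bigr).
\]

Fix $A\ge1$ and a finite positive measure $\D\sigma=s\D\omega+\D\sigma^{\rm s}$ with infinite support in $\Delta$, where $\sigma^{\rm s}$ is singular. We call a triple $(d,w,h)$ \emph{admissible} if
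\begin{itemize}
\item[i)] $w$ is a real polynomial of degree at most $2d$ whose zeros lie in $\R\setminus\Delta$;
\item[ii)] $h\ge0$ is a $\sigma$-integrable Borel function, and $1/A\le h\le A/\rho$ on $(a,b)$.
\end{itemize}
We give $w$ exactly $2d$ zeros by placing the missing ones at $\infty$. Let $N_\delta(w)$ be the number of them at distance at least $\delta$ from $\Delta$. Let $l$ be the orthonormal polynomial of degree $d$ for $h\D\sigma/|w|$, with positive leading coefficient, and put
\[
U=\sP\bigl[\log(l^2/|w|)\bigr],\qquad \D\nu=l^2h\D\sigma/|w| .
\]

\begin{theorem}\label{thm3}
Fix $\delta>0$.
\begin{itemize}
\item[(a)] There is $C=C(\sigma,\Delta,A,\delta)$ such that, for every admissible triple with $N_\delta(w)\ge3$,
\[
-C\ell\le U\le C\ell+\sP[\log^-s]\qquad\text{in }\Omega .
\]
The last term is $+\infty$ if $\log^-s\notin L^1(\omega)$.
\item[(b)] Let $(d_n,w_n,h_n)$ be admissible, $N_\delta(w_n)\to\infty$, and $h_n\to h$ pointwise on $(a,b)$. If $\int\log s\D\omega=-\infty$, then $U_n(\infty)\to+\infty$. Otherwise, $U_n\to-\sP[\log(2hs)]$ locally uniformly in $\Omega$, $\nu_n\to\omega$ in the weak star sense, and the functions $g_n=\sO[\frac12\log(l_n^2h_ns/|w_n|)]$ satisfy
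\begin{equation}\label{cos}
\lim_n\int\bigl(|g_n|-\sqrt2\cos\arg g_n\bigr)^2\D\omega=0 .
\end{equation}
\end{itemize}
\end{theorem}

Part (b) is a variant of a theorem of de la Calle Ysern and L\'opez Lagomasino \cite{CL}, recently extended by Denisov and Yattselev \cite{DY}. Their hypotheses force the masses of $h_n\sigma$ to be bounded, which we cannot guarantee when intervals touch. We therefore give a proof, using the classical test function method of Szeg\H{o} and Widom \cite{Wid}. Part (a) controls $U$ all the way to the boundary. The use of Poisson integrals of $\log s$ for such control is in the spirit of the entropy estimates in \cite{BD}.

\subsection{Outline and structure of the paper}
Section 2 contains the proof of Theorem \ref{thm3}. In Section 3 we first show that each $Q_{\n,j}$ is orthogonal for an admissible triple with $w=Q_{\n,j-1}Q_{\n,j+1}$. This reduction is well known; see \cite{GRS,FLM,GL2}.

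In \cite{Apt,GL1,GL2} the resulting coupled system is handled with the fixed point theorems of Banach and Brouwer, in the sup norm on the neighboring intervals. That norm is not available once the intervals touch. We keep only the linear part $T$ of Aptekarev's map, in logarithmic form. The Neumann series of $T$ expresses $\log|Q_{\n,j}/\Phi_{\n,j}|$ and $\log K_\n$ exactly through the functions $U$ of the $m$ levels, integrated against the equilibrium measures. Theorem \ref{thm3} supplies integrable bounds and pointwise limits for these functions. Dominated convergence then gives the sufficiency of \eqref{S}, and Fatou's lemma gives its necessity.

\section{Strong asymptotics of orthogonal polynomials with varying measures}

In this section $c$ and $C$ denote positive constants which do not depend on the triple.

\subsection{Passing to the unit circle}
The substitution $z=\frac{a+b}2+\frac{b-a}4(\zeta+\zeta^{-1})$ identifies $\Omega$ with the unit disk, and $\infty$ with $\zeta=0$. Functions and measures on $\Delta$ become conjugation invariant functions and measures on the circle $\T$, and $\omega$ becomes normalized arc length. We use the standard formulas
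\begin{align}
\sP[\varphi](y)&=\int\varphi(x)\frac{\sqrt{\rho(y)}}{|x-y|}\D\omega(x),&& y\in\R\setminus\Delta,\label{poisson}\\
\sP\bigl[\log|\cdot-t|\bigr](z)&=\log|z-t|+\log|\zeta|,&& t\in\Delta,\ z\in\Omega .\label{logpoisson}
\end{align}
The Poisson kernel is at most $2/(1-|\zeta|)$, and $\log(2/(1-|\zeta|))\le C\ell(z)$. If $\varphi_n\to\varphi$ in $L^1(\omega)$, then $\sO[\varphi_n]\to\sO[\varphi]$ locally uniformly. By Kolmogorov's inequality for conjugate functions, the boundary values then converge in measure.

Let $\alpha_1,\dots,\alpha_{2d}\in(-1,1)$ correspond to the zeros of $w$, ordered by increasing modulus. There is $r=r(\Delta,\delta)<1$ such that $|\alpha_i|\le r$ for $i\le N_\delta(w)$. With a suitable $c_w>0$, put
\[
X(\zeta)=c_w\prod_{i=1}^{2d}(1-\alpha_i\zeta),\qquad \beta_i(\zeta)=\frac{\zeta-\alpha_i}{1-\alpha_i\zeta},\qquad B=\prod_{i=1}^{2d}\beta_i ,
\]
so that $|w|=|X|^2$ on $\T$. For a real polynomial $p$ of degree at most $d$, set
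\[
f_p(\zeta)=\frac{\zeta^dp(z)}{X(\zeta)},\qquad \|p\|^2=\int p^2\frac{h\D\sigma}{|w|}=\int|f_p|^2h\D\sigma .
\]
The numerators $\zeta^dp(z)$ are precisely the real polynomials $S$ with $S(\zeta)=\zeta^{2d}S(1/\zeta)$. This has three consequences.
\begin{itemize}
\item[(F1)] We have $f_p=B\overline{f_p}$ on $\T$. The value $f_p(0)$ is a fixed positive multiple of the coefficient of $z^d$ in $p$. Hence $|f_p(0)|\le\|p\|f_l(0)$.
\item[(F2)] Let $F$ be a real polynomial of degree at most $k$ divided by $\prod_{i\le k}(1-\alpha_i\zeta)$, where $k\le2d$. Then $F+B\overline F=f_p$ on $\T$ for some $p$. Indeed, $F=S/X$ with $\deg S\le 2d$, and $B\overline F=\zeta^{2d}S(1/\zeta)/X$ on $\T$.
\item[(F3)] The function $f_l$ is holomorphic on the closed disk and has no zero in the open disk. So it is outer, and $U=2\log|f_l|$.
\end{itemize}

\subsection{Two auxiliary lemmas}

\begin{lemma}\label{point}
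If $\deg p\le d$ and $z\in\Omega$, then
\[
|p(z)/l(z)|\le\|p\|\bigl(1+(b-a)/\dist(z,\Delta)\bigr)^2 .
\]
\end{lemma}

\begin{proof}
We may take $z$ finite. The polynomial $x\mapsto(p(z)l(x)-p(x)l(z))/(z-x)$ has degree less than $d$, so it is orthogonal to $l$. Thus
\[
p(z)\int\frac{\D\nu(x)}{z-x}=l(z)\int\frac{p(x)l(x)}{z-x}\,\frac{h\D\sigma}{|w|} .
\]
Let $x_0\in\Delta$ be nearest to $z$, and let $\eta=|z-x_0|$. The integral on the right has modulus at most $\|p\|/\eta$. For $x\in\Delta$ we have $\re\bigl((z-x_0)\overline{(z-x)}\bigr)\ge\eta^2$, and so $\re\frac{z-x_0}{z-x}\ge\eta^2/(\eta+b-a)^2$. Since $\nu$ is a probability measure, the integral on the left has modulus at least $\eta/(\eta+b-a)^2$.
\end{proof}

\begin{lemma}\label{spread}
Given $k\ge1$ and $\delta>0$, there is $\delta'=\delta'(\sigma,\Delta,A,k,\delta)>0$ with the following property. If $N_\delta(w)\ge2k+3$, then $l$ has at least $k$ zeros in $[a+\delta',b-\delta']$.
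\end{lemma}

\begin{proof}
Put $M=2k+3$ and $w_0=\prod_{i\le M}|1-\alpha_i\zeta|^2$ on $\T$. Then $(1-r)^{2M}\le w_0\le4^M$. On $\Delta$ we have $|w|=w_0w_1$, where $w_1$ is a positive polynomial in $x$ of degree at most $2d-M$.

Let $\eta>0$, and suppose that fewer than $k$ zeros of $l$ satisfy $\rho>\eta$. Let $q$ be the monic polynomial with these zeros. The polynomial $\rho(\rho-\eta)q^2w_1$ has degree at most $2d-1$ and is non-positive at every zero of $l$. By Gauss quadrature its integral against $h\D\sigma/|w|$ is non-positive, that is,
\[
\int\rho^2q^2\frac{h\D\sigma}{w_0}\le\eta\int\rho\,q^2\frac{h\D\sigma}{w_0}.
\]
The right side is at most $C\eta$, because $\rho h\le A$. The left side is at least $A^{-1}4^{-M}\int\rho^2q^2\D\sigma$. As $\sigma$ has infinite support, this has a positive lower bound over all monic $q$ of degree less than $k$. We reach a contradiction if $\eta$ is a sufficiently small constant. Take $\delta'=\eta/(b-a)$.
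\end{proof}

\subsection{Proof of Theorem \ref{thm3}(a)}
Apply (F2) to $F=(1-\zeta^2)/((1-\alpha_1\zeta)(1-\alpha_2\zeta))$. On $\T$ we have $\beta_1\beta_2\overline F=-F$. We obtain a polynomial $p$ with
\[
f_p=F\cdot(1-\beta_3\cdots\beta_{2d}).
\]
On $\T$ we have $|1-\zeta^2|^2=16\rho/(b-a)^2$. Hence $|f_p|^2h\le C$ and $\|p\|\le C$. Since $|\alpha_3|\le r$, we have $1-|\beta_3|\ge c(1-|\zeta|)$ in the disk, and so $|f_p(\zeta)|\ge c(1-|\zeta|)^2$. As $f_p/f_l=p/l$, Lemma \ref{point} and (F3) give $U\ge-C\ell$.

For the upper bound we may assume $\log s\in L^1(\omega)$. Since $\int l^2hs|w|^{-1}\D\omega\le1$, Jensen's inequality gives
\[
U+\sP[\log(hs)]\le\log\sP\bigl[l^2hs/|w|\bigr]\le\log\frac2{1-|\zeta|}\le C\ell .
\]
It remains to note that $-\log(hs)\le\log A+\log^-s$. \qed

\subsection{Proof of Theorem \ref{thm3}(b)}
Write $f_n=f_{l_n}$. The Blaschke products $B_n$ tend to zero locally uniformly in the disk, so their Fourier coefficients tend to zero. As $|B_n|=1$ on $\T$, it follows that
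\begin{equation}\label{weakB}
\int B_n\varphi_n\D\omega\to0\qquad\text{whenever $(\varphi_n)$ converges in $L^1(\T)$.}
\end{equation}

\emph{Test functions.} Fix a real polynomial $F_0$ with $F_0(0)=1$. Let $N=N_\delta(w_n)-2$, and put
\[
X_1=\prod_{i\le N}(1-\alpha_i\zeta),\qquad X_1^*=\prod_{i\le N}(\zeta-\alpha_i),\qquad X_2=(1-\alpha_{N+1}\zeta)(1-\alpha_{N+2}\zeta).
\]
Divide: $F_0X_1X_2=q_nX_1^*+S_n$ with $\deg S_n<N$. Inside the circle $|\zeta|=2$, the quotient $q_n$ is the Cauchy integral of $F_0X_2X_1/X_1^*$ over that circle. On that circle $|X_1/X_1^*|\le\vartheta^N$ for some $\vartheta=\vartheta(r)<1$. So $q_n\to0$ uniformly on the closed unit disk, where also $|X_1^*/X_1|\le1$. Therefore
\[
F_n:=\frac{(1-\zeta^2)S_n}{X_1X_2}=(1-\zeta^2)\bigl(F_0+o(1)\bigr)
\]
uniformly there. By (F2), $F_n+B_n\overline{F_n}=f_{p_n}$ on $\T$ for a polynomial $p_n$ of degree at most $d_n$. By \eqref{weakB}, $f_{p_n}(0)=\int f_{p_n}\D\omega\to1$.

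The functions $F_n^2h_n$ are uniformly bounded, vanish at $\pm1$, and converge pointwise on $\T$. On the absolutely continuous part of $\sigma$ we use $|f_{p_n}|^2=2|F_n|^2+2\re(B_n\overline{F_n}{}^2)$ and \eqref{weakB}. On the singular part we use $|f_{p_n}|^2\le4|F_n|^2$. This gives
\[
\limsup_n\|p_n\|^2\le2\int|F_0|^2\D\mu,\qquad \D\mu:=|1-\zeta^2|^2h\,(s\D\omega+2\D\sigma^{\rm s}),
\]
where $\mu$ is finite and has no mass at $\pm1$.

The theorem of Szeg\H{o}, Kolmogorov and Krein \cite[Chapter 2]{Sim} applies to any finite positive measure $\mu$ on $\T$. It states that the infimum of $\int|F_0|^2\D\mu$ over polynomials with $F_0(0)=1$ is $\exp\int\log(\mathrm{d}\mu_{\rm ac}/\mathrm{d}\omega)\D\omega$. Our $\mu$ is symmetric, so real polynomials suffice. Also $\int\log|1-\zeta^2|\D\omega=0$. Now (F1) yields
\begin{equation}\label{liminf}
\liminf_nU_n(\infty)=\liminf_n\log f_n(0)^2\ge-\int\log(2hs)\D\omega .
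\end{equation}
Since $\log h\in L^1(\omega)$, this settles the case $\int\log s\D\omega=-\infty$.

\emph{Convergence.} Let $\log s\in L^1(\omega)$. By dominated convergence, $\log h_n\to\log h$ in $L^1(\omega)$. Hence $D_n=\sO[\frac12\log(h_ns)]$ tends to $D=\sO[\frac12\log(hs)]$, locally uniformly and in measure on $\T$. The function $g_n=f_nD_n$ lies in $H^2$. Its squared norm $\|g_n\|_2^2$ is the mass of the absolutely continuous part of $\nu_n$, and so is at most $1$. By \eqref{liminf}, $\liminf_n g_n(0)\ge1/\sqrt2$.

Put $\chi_n=g_n/\overline{g_n}=B_nD_n/\overline{D_n}$. By \eqref{weakB}, $\chi_n\to0$ weakly in $L^2(\T)$. Both $\int g_n\D\omega$ and $\int g_n\overline{\chi_n}\D\omega$ equal $g_n(0)$. Thus
\[
\Bigl\|g_n-\frac{1+\chi_n}{\sqrt2}\Bigr\|_2^2=\|g_n\|_2^2+1-2\sqrt2\,g_n(0)+o(1)\le\|g_n\|_2^2-1+o(1).
\]
So the left side tends to $0$, and $\|g_n\|_2\to1$. Multiplying inside the norm by $\overline{g_n}/|g_n|$ gives \eqref{cos}.

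Next, $g_n\to1/\sqrt2$ weakly in $H^2$, hence locally uniformly. This gives the limit of $U_n=2\log|g_n/D_n|$. Finally, $|g_n|^2-1-\re\chi_n\to0$ in $L^1(\T)$, and the singular mass of $\nu_n$ tends to $0$. Therefore $\nu_n\to\omega$. \qed

\section{Biorthogonal polynomials and multi-level Hermite-Pad\'e polynomials}

We usually drop the subscript $\n$. Constants $c,C$ no longer depend on $\n$, unless $c$ names a point. The symbols $\sP_j,\sO_j,\ell_j,s_j$ refer to $\Delta_j$ and $\sigma_j$; thus $s_j=\pi\sqrt{\rho_j}\,\sigma_j'$. Summands with index $0$ or $m+1$ are $0$, and factors with these indices are $1$.

\subsection{Some useful properties}
The kernels $1/|x_j-x_{j+1}|$ are bounded below. So \eqref{finite} implies that $\cA_j\in L^1(\sigma_j)$ for every $j$, whatever the polynomial $\cA_m$. If a common point of $\Delta_j$ and $\Delta_{j+1}$ is an atom of $\sigma_j$, the integral defining $\cA_j$ converges absolutely there. In that case $\cA_j$ is continuous on $\Delta_j$, by dominated convergence.

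The next lemma is known for disjoint intervals \cite{Lys,GL2}. We include the proof to cover touching intervals and atoms.

\begin{lemma}\label{zeros}
Problem \eqref{ML} has a unique monic solution $\cA_m$ of degree $d_m$. The function $\cA_j$ vanishes at exactly $d_j$ points of $(a_j,b_j)$. Put $w_j=Q_{j-1}Q_{j+1}$ and $H_j=Q_{j+1}\cA_j/Q_j$, so that $H_m=1$. Then
\begin{align}
\int x^kQ_j\frac{H_j\D\sigma_j}{w_j}&=0,&&0\le k<d_j,\quad 1\le j\le m,\label{orth}\\
H_{j-1}(z)&=\int\frac{Q_j^2(x)}{z-x}\,\frac{H_j(x)\D\sigma_j(x)}{w_j(x)},&&2\le j\le m.\label{H}
\end{align}
\end{lemma}

\begin{proof}
There are $d_m$ homogeneous conditions, so some real polynomial $\cA_m\not\equiv0$ of degree at most $d_m$ satisfies them. Suppose that $\cA_{j-1}$ vanishes at $k$ distinct interior points of $\Delta_{j-1}$, with $k=0$ if $j=1$. Let $q$ be the monic polynomial with these zeros. Expanding $p/q$ in partial fractions, we get from \eqref{ML}
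\begin{equation}\label{pf}
\int p\,\cA_j\frac{\D\sigma_j}{q}=0,\qquad\deg p<k+n_j .
\end{equation}
It follows that $\cA_j$ has at least $k+n_j$ distinct zeros in $(a_j,b_j)$. Otherwise, let $p$ vanish simply at its sign changes. The integrand then has constant sign $\sigma_j$-a.e.\ and finitely many zeros, which contradicts \eqref{pf}.

So the numbers $z_j$ of distinct zeros in $(a_j,b_j)$ satisfy $z_1\ge n_1$, $z_j\ge z_{j-1}+n_j$ and $z_m\le\deg\cA_m\le d_m$. Hence $z_j=d_j$ for all $j$. Every non-zero solution has degree $d_m$, which gives uniqueness.

Taking $q=Q_{j-1}$ in \eqref{pf} gives \eqref{orth}. It also gives
\[
p(z)\int\frac{\cA_j(x)}{z-x}\,\frac{\D\sigma_j(x)}{Q_{j-1}(x)}=\int\frac{p(x)\cA_j(x)}{z-x}\,\frac{\D\sigma_j(x)}{Q_{j-1}(x)},\qquad\deg p\le d_j .
\]
Comparing the cases $p=Q_{j-1}$ and $p=Q_j$, we obtain \eqref{H}.
\end{proof}

\subsection{Normalization}
By \eqref{H} and downward induction, $H_j$ has constant sign on $\Delta_j$. Starting from $h_m=1$, define
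\begin{equation}\label{h}
\kappa_j^{-2}=\int Q_j^2\frac{h_j\D\sigma_j}{|w_j|},\qquad \D\nu_j=\kappa_j^2Q_j^2\frac{h_j\D\sigma_j}{|w_j|},\qquad h_{j-1}(x)=\int\frac{\D\nu_j(y)}{|x-y|}.
\end{equation}
Then $h_j=(\kappa_{j+1}\cdots\kappa_m)^2|H_j|$ on $\Delta_j$. So $\kappa_jQ_j$ is the orthonormal polynomial of degree $d_j$ for $h_j\D\sigma_j/|w_j|$, and
\begin{equation}\label{K}
K_\n=\Bigl|\int Q_1\cA_1\D\sigma_1\Bigr|=(\kappa_1\cdots\kappa_m)^{-2}.
\end{equation}

For $j<m$ we have $c\le h_j(x)\le1/\dist(x,\Delta_{j+1})\le C/\rho_j(x)$ on $(a_j,b_j)$, because $\nu_{j+1}$ is a probability measure. The number of zeros of $w_j$ at infinity is
\[
e_j:=2d_j-d_{j-1}-d_{j+1}=\begin{cases}n_j-n_{j+1}\ge0,&j<m,\\ d_m+n_m\ge n_1,&j=m.\end{cases}
\]
Hence the triples $(d_j,w_j,h_j)$ are admissible, with $A$ independent of $\n$. Put
\[
L_j=\log(\kappa_j^2Q_j^2/|w_j|)\ \text{ on }\Delta_j,\qquad U_j=\sP_j[L_j].
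\]

\begin{lemma}\label{bounds}
For all sufficiently large $n_1$ and all $j$,
\begin{equation}\label{twosided}
-C\ell_j\le U_j\le C\ell_j+\sP_j[\log^-s_j]\qquad\text{in }\Omega_j .
\end{equation}
\end{lemma}

\begin{proof}
We claim that for each $j$ and $k$ there is $\delta>0$ such that $N_\delta(w_j)\ge k$ for large $n_1$. This holds for $j=m$, because $e_m\ge n_1$. If it holds for $j$, Lemma \ref{spread} provides $k$ zeros of $Q_j$ in $[a_j+\delta',b_j-\delta']$. These are zeros of $w_{j-1}$ at distance at least $\delta'$ from $\Delta_{j-1}$. The claim follows by downward induction. Now take $k=3$ and apply Theorem \ref{thm3}(a).
\end{proof}

\subsection{The operator $T$ and the comparison functions}
Let $\varphi=(\varphi_1,\dots,\varphi_m)$, where $\varphi_j$ is a non-negative or $\omega_j$-integrable function on $(a_j,b_j)$. Define
\[
(T\varphi)_j=\tfrac12\bigl(\sP_{j-1}[\varphi_{j-1}]+\sP_{j+1}[\varphi_{j+1}]\bigr)\qquad\text{on }(a_j,b_j).
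\]
For a vector $\mu$ of absolutely continuous measures $\mu_j$ on $\Delta_j$, write $\int\varphi\D\mu=\sum_j\int\varphi_j\D\mu_j$. By \eqref{poisson}, $\int T\varphi\D\mu=\int\varphi\D(T^*\mu)$, where
\begin{equation}\label{Tstar}
\D(T^*\mu)_j(x)=\frac12\left(\int\frac{\sqrt{\rho_j(y)}}{|x-y|}\D(\mu_{j-1}+\mu_{j+1})(y)\right)\D\omega_j(x).
\end{equation}
Let $J$ be the $m\times m$ matrix with entries $1/2$ next to the diagonal and $0$ elsewhere. It describes the action of $T$ on constant vectors and of $T^*$ on total masses. Its spectral radius is $\cos\frac\pi{m+1}<1$. We put $R=\sum_{k\ge0}T^k$ and $R^*=\sum_{k\ge0}(T^*)^k$. The second series converges in total variation.

Let $\omega^{(i)}$ be the vector whose only non-zero component is $\omega_i$, and let $\omega=\sum_i\omega^{(i)}$. Define
\begin{equation}\label{lambda}
\lambda_\n=\frac12\sum_{i=1}^me_iR^*\omega^{(i)},\qquad \lambda=(\lambda_1,\dots,\lambda_m):=\lambda_{(1,0,\dots,0)}=\frac12R^*\bigl(\omega^{(1)}+\omega^{(m)}\bigr).
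\end{equation}
Then
\begin{equation}\label{bal}
\lambda_{\n,j}=\tfrac12e_j\omega_j+(T^*\lambda_\n)_j .
\end{equation}
Since $I-J$ is invertible, $\lambda_{\n,j}$ has mass $d_j$. Integrating $\log|x-\cdot|$ against \eqref{bal} and using \eqref{logpoisson}, we find constants $\gamma_{\n,j}$ such that
\begin{equation}\label{equil}
2V^{\lambda_{\n,j}}-V^{\lambda_{\n,j-1}}-V^{\lambda_{\n,j+1}}=2\gamma_{\n,j}\qquad\text{on }(a_j,b_j).
\end{equation}
These are the usual equilibrium conditions for a Nikishin system. The comparison functions are
\begin{equation}\label{Phi}
\Phi_{\n,j}(z)=\exp\int\log(z-x)\D\lambda_{\n,j}(x).
\end{equation}
They are single valued off $\Delta_j$, because $d_j$ is an integer.

By \eqref{Tstar}, $T^*\omega^{(i)}\ge c\,\omega^{(j)}$ when $|i-j|=1$. Hence $R^*\omega^{(i)}\ge R^*T^*\omega^{(i)}\ge cR^*\omega^{(j)}$. So all the $R^*\omega^{(i)}$ are comparable to one another, and
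\begin{equation}\label{compare}
\omega\le R^*\omega\le C\lambda,\qquad c\,n_1\lambda\le\lambda_\n\le Cn_1\lambda .
\end{equation}

The exponents in the next lemma are familiar from the Cauchy matrix chain \cite{BB}.

\begin{lemma}\label{density}
The density $\lambda_j'$ is positive and real analytic on $(a_j,b_j)$. Let $\Delta_{p+1},\dots,\Delta_{p+r}$, $r\ge1$, be a maximal run of consecutive intervals having $x_0$ as an end point. Then, for $1\le k\le r$, the product $|x-x_0|^{r/(r+1)}\lambda'_{p+k}(x)$ has a finite positive limit as $x\to x_0$ in $\Delta_{p+k}$.
\end{lemma}

\begin{proof}
The first assertion follows from \eqref{Tstar} and \eqref{bal}. So the functions $\widehat\lambda_j(z)=\int(z-x)^{-1}\D\lambda_j(x)$ have continuous boundary values on $(a_j,b_j)$. Differentiating \eqref{equil} gives
\begin{equation}\label{jump}
\widehat\lambda_{j,+}+\widehat\lambda_{j,-}=\widehat\lambda_{j-1}+\widehat\lambda_{j+1}\qquad\text{on }(a_j,b_j).
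\end{equation}
After a translation and a reflection, $x_0=0$ and $\Delta_{p+k}$ lies on the half line $(-1)^k[0,\infty)$. By maximality, $\widehat\lambda_p$ and $\widehat\lambda_{p+r+1}$ are holomorphic near $0$. For small $|z|$ and $0\le k\le r$ put
\[
\Xi=\widehat\lambda_{p+k+1}(z)-\widehat\lambda_{p+k}(z)\qquad\text{when}\quad k\pi<\arg z<(k+1)\pi .
\]
By \eqref{jump}, $\Xi$ is continuous, hence holomorphic, across the rays $\arg z=k\pi$, $1\le k\le r$. It is real on the rays $\arg z=0$ and $\arg z=(r+1)\pi$. By reflection, $\Xi$ is a holomorphic function of $t=z^{1/(r+1)}$ in a punctured disk.

Cauchy transforms are locally integrable with respect to area. So $t^{2r}\Xi$ is integrable in the $t$-disk, and $\Xi$ has at most a pole at $t=0$. Write $\Xi=\sum_q c_qt^{q-r-1}$ with real $c_q$. On the ray $\arg z=k\pi$ we have $\im\Xi=(-1)^k\pi\lambda_{p+k}'$. Therefore
\[
\pi\lambda_{p+k}'(x)=\sum_qc_q\sin\Bigl(\frac{qk\pi}{r+1}\Bigr)|x|^{\frac q{r+1}-1},\qquad1\le k\le r .
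\]
Let $q$ be the least index not divisible by $r+1$ with $c_q\ne0$. The density $\lambda'_{p+1}$ is integrable, and is at least $c|x|^{-1/2}$ by \eqref{compare}. So $1\le q\le(r+1)/2$. By positivity of the densities, the vector $(\sin\frac{qk\pi}{r+1})_{k=1}^r$ does not change sign. For $2\le q\le r$ this vector is non-zero and orthogonal to the positive vector $(\sin\frac{k\pi}{r+1})_{k=1}^r$. Hence $q=1$.
\end{proof}

\subsection{The Szeg\H{o} functions}
By Lemma \ref{density}, $\lambda_j'\in L^p(\mathrm{d}x)$ for some $p>1$. By H\"older's inequality, $\log^+\sigma_j'$ and all the functions $\log|x-t|$ belong to $L^1(\lambda_j)$, and each $V^{\lambda_{\n,j}}$ is bounded on $\Delta_j$. Put $W=(W_1,\dots,W_m)$, and $Z_j=\ell_{j-1}+\ell_{j+1}$ on $(a_j,b_j)$. Then
\[
Z\in L^1(\lambda),\qquad \log^+W\in L^1(\lambda).
\]
Condition \eqref{S} is equivalent to $\log W\in L^1(\lambda)$, and by \eqref{compare} it implies \eqref{classical}.

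From $T^*\lambda\le\lambda$ and \eqref{compare} we get
\begin{equation}\label{L1}
\|T\varphi\|_{L^1(\lambda)}\le\|\varphi\|_{L^1(\lambda)},\qquad \sum_{k\ge0}\|T^k\varphi\|_{L^1(\omega)}\le C\|\varphi\|_{L^1(\lambda)} .
\end{equation}
In particular $R$ is bounded from $L^1(\lambda)$ to $L^1(\omega)$. Under \eqref{S} we can therefore define
\begin{equation}\label{G}
\sG_j=\sO_j\bigl[-\tfrac12(R\log W)_j\bigr],\qquad1\le j\le m .
\end{equation}
Since $R=I+TR$, these functions satisfy $|\sG_j|^2=\sG_{j-1}\sG_{j+1}/W_j$ a.e.\ on $\Delta_j$. For disjoint intervals they agree, up to constant factors, with the fixed points used in \cite{GL1,GL2}.

\subsection{A linear system}
Put $u_j=\log|Q_j|+V^{\lambda_{\n,j}}$, which equals $\log|Q_j/\Phi_{\n,j}|$ in $\Omega_j$. This is the potential of a signed measure of total mass zero on $\Delta_j$. So $u_j(\infty)=0$, and $u_j=\sP_j[u_j]$ in $\Omega_j$ by \eqref{logpoisson}. Define constants $\tau_j$ and functions $v_j$ by
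\begin{equation}\label{tau}
2\tau_j-\tau_{j-1}-\tau_{j+1}=2(\log\kappa_j-\gamma_{\n,j}),\qquad v_j=u_j+\tau_j .
\end{equation}
By \eqref{equil}, $L_j=2v_j-v_{j-1}-v_{j+1}$ on $(a_j,b_j)$. In other words, the vector $v=(v_j|_{\Delta_j})\in L^1(\lambda)$ satisfies $v=Tv+\frac12L$. Iterating and using \eqref{L1}, we get $v=\frac12RL$.

Let $Y=TL$, that is, $Y_j=\frac12(U_{j-1}+U_{j+1})$ on $(a_j,b_j)$. Then
\begin{equation}\label{master}
Tv=\tfrac12RY,\qquad v_j=\tfrac12U_j+\tfrac12\sP_j[(RY)_j]\quad\text{in }\Omega_j .
\end{equation}
Put $E_\n=e^{2(\gamma_{\n,1}+\dots+\gamma_{\n,m})}K_\n$. Summing \eqref{tau} over $j$ and using \eqref{K} gives $-\log E_\n=\tau_1+\tau_m$. Also,
\[
\tau_1+\tau_m=\int v\D(\omega^{(1)}+\omega^{(m)})=\int L\D\lambda .
\]
With \eqref{bal} we arrive at the identity
\begin{equation}\label{sumrule}
-\log E_\n=\tau_1+\tau_m=\tfrac12\bigl(U_1(\infty)+U_m(\infty)\bigr)+\int Y\D\lambda .
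\end{equation}
No Szeg\H{o} condition has been used to derive \eqref{master} and \eqref{sumrule}.

\begin{proposition}\label{key}
Suppose that $E_\n\ge c>0$ along a sequence of multi-indices with $n_1\to\infty$. Then \eqref{S} holds. Along that sequence, for every $j$,
\[
U_j\to-\sP_j[\log W_j]\ \text{ in }\Omega_j,\qquad h_j\to\rho_{j+1}^{-1/2}\ \text{ in }(a_j,b_j),
\]
both locally uniformly, and \eqref{cos} holds for the triples $(d_j,w_j,h_j)$.
\end{proposition}

\begin{proof}
The right side of \eqref{sumrule} is half the sum of $U_1(\infty)$, $U_m(\infty)$ and the integrals $\int U_i\D\lambda_j$ with $|i-j|=1$. Each term is bounded below by \eqref{twosided}, and the sum is bounded above. Hence
\[
\int|U_i|\D\lambda_j\le C\quad(|i-j|=1),\qquad\|Y\|_{L^1(\lambda)}\le C .
\]
In particular $U_i\le C$ at some point of the middle third of a neighboring interval. By the lower bound in \eqref{twosided} and Harnack's inequality, the $U_i$ are locally uniformly bounded in $\Omega_i$. By \eqref{master} and \eqref{L1}, so are the $v_j$, and hence the $u_j=v_j-v_j(\infty)$.

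Let $\mu_j$ be the zero counting measure of $Q_j$. Since $u_j/n_1\to0$ near infinity, all moments of $(\mu_j-\lambda_{\n,j})/n_1$ tend to zero. These measures have variation at most $2m$, so they tend to zero in the weak star sense. By \eqref{compare}, the number of zeros of $Q_j$ in the middle third of $\Delta_j$ tends to infinity. Thus $N_\delta(w_j)\to\infty$ for all $j$, with a fixed $\delta>0$.

Apply Theorem \ref{thm3}(b) for $j=m,m-1,\dots,1$. Suppose that $h_j\to\rho_{j+1}^{-1/2}$, which is trivial for $j=m$. As $U_j(\infty)$ is bounded, the second alternative of the theorem holds. So $\log W_j\in L^1(\omega_j)$, $U_j\to-\sP_j[\log W_j]$, \eqref{cos} is valid, and $\nu_j\to\omega_j$. By \eqref{h},
\[
h_{j-1}(x)\to\int\frac{\D\omega_j(y)}{|x-y|}=\rho_j(x)^{-1/2}
\]
locally uniformly off $\Delta_j$, and the induction continues.

Finally, $Y\to-T\log W$ pointwise. Fatou's lemma gives $T\log W\in L^1(\lambda)$. Since $T\log^+W\in L^1(\lambda)$ by \eqref{L1}, also $T\log^-W\in L^1(\lambda)$. By \eqref{bal},
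\[
\int\log^-W\D\lambda=\frac12\int\log^-W\D(\omega^{(1)}+\omega^{(m)})+\int T\log^-W\D\lambda<\infty .
\]
This is \eqref{S}.
\end{proof}

\subsection{Proof of Theorem \ref{thm2}}
\emph{Part (a).} If \eqref{S} fails, the stated limit is $0$, and $E_\n\to0$ by Proposition \ref{key}.

Assume \eqref{S}, and put $s=(s_1,\dots,s_m)$. By \eqref{twosided}, the numbers $U_j(\infty)$ are bounded, and
\[
|Y|\le CZ+T\log^-s\in L^1(\lambda).
\]
By \eqref{sumrule}, $E_\n$ stays away from zero. So Proposition \ref{key} applies to the whole sequence, and dominated convergence gives
\begin{equation}\label{Yconv}
Y\to-T\log W\qquad\text{in }L^1(\lambda).
\end{equation}
Passing to the limit in \eqref{sumrule} and using \eqref{bal}, we obtain $\log E_\n\to\int\log W\D\lambda$.

\emph{Part (b).} By \eqref{Yconv}, \eqref{L1} and \eqref{master}, $Tv\to-\frac12RT\log W$ in $L^1(\omega)$, and
\begin{equation}\label{vconv}
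v_j\to-\tfrac12\sP_j\bigl[\log W_j+(RT\log W)_j\bigr]=\log|\sG_j|
\end{equation}
locally uniformly in $\Omega_j$. Hence $u_j\to\log|\sG_j/\sG_j(\infty)|$. The holomorphic functions $Q_j/\Psi_{\n,j}$ equal $1$ at infinity, and their moduli tend to $1$ locally uniformly. So they tend to $1$.

To prove \eqref{inside}, note that $\frac12L_j=u_j+\tau_j-(Tv)_j$ and $Q_j/\Phi_{\n,j}=\sO_j[u_j]$. So the function in \eqref{cos} is $g=Q_j\Gamma_\n/\Phi_{\n,j}$, where
\[
\Gamma_\n=\sO_j[\varphi_\n],\qquad\varphi_\n=\tau_j-(Tv)_j+\tfrac12\log(h_js_j).
\]
We have $\varphi_\n\to\varphi:=\log(\sG_j(\infty)/\sqrt2)+\frac12(R\log W)_j$ in $L^1(\omega_j)$. Moreover $\varphi_\n-\varphi\to0$ uniformly on $I$, by \eqref{vconv} and Proposition \ref{key}. The function $\Gamma=\sO_j[\varphi]$ satisfies $\Phi_{\n,j}/\Gamma=\sqrt2\,\Psi_{\n,j}$. Multiplying the expression in \eqref{cos} by the sign of $Q_j$, we get
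\[
\frac{Q_j}{|\Psi_{\n,j}|}\Bigl|\frac{\Gamma_\n}{\Gamma}\Bigr|-2\cos\arg\Bigl(\Psi_{\n,j}\frac{\Gamma}{\Gamma_\n}\Bigr)\to0\qquad\text{in }L^2(\omega_j).
\]
Here $\Gamma_\n/\Gamma\to1$ in measure, and $|\Gamma_\n/\Gamma|\to1$ uniformly on $I$. Therefore $Q_j/|\Psi_{\n,j}|-2\cos\arg\Psi_{\n,j}\to0$ in $L^2(I)$, which is \eqref{inside}.

\emph{Part (c).} Suppose that $Q_m/\Phi_{\n,m}$ converges locally uniformly along a subsequence. By Hurwitz's theorem the limit has no zeros, so the $u_m$ are locally uniformly bounded. By \eqref{classical} and \eqref{twosided}, so are all the $U_j$.

We have $Tv=\frac12RY\ge-CRZ$, with $RZ\in L^1(\omega)$. Consider the positive measures
\[
\D\theta_{\n,j}=(Tv+CRZ)_j\D\omega_j .
\]
By \eqref{master} at infinity, $\theta_{\n,j}$ has mass $\tau_j+O(1)$. By (a) and \eqref{sumrule}, $\tau_1+\tau_m\to\infty$. So the sum $M_\n$ of the $m$ masses tends to infinity. Along a further subsequence, $\theta_{\n,j}/M_\n\to\theta_j$ in the weak star sense, and the masses of the $\theta_j$ add up to $1$.

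By \eqref{master}, $v_j/M_\n$ converges locally uniformly in $\Omega_j$ to the Poisson integral $\psi_j$ of $\theta_j$. Since $(Tv)_j=\frac12(v_{j-1}+v_{j+1})$, we obtain
\[
\D\theta_j=\tfrac12(\psi_{j-1}+\psi_{j+1})\D\omega_j\qquad\text{on }(a_j,b_j).
\]
Because the $u_m$ are locally bounded, $\psi_m$ is a constant. Suppose that $\psi_j$ and $\psi_{j+1}$ are constants. Then $\theta_j=\psi_j\omega_j$, so $\psi_{j-1}=2\psi_j-\psi_{j+1}$ on $(a_j,b_j)$. The harmonic function $\psi_{j-1}$ is symmetric about $\R$, so its gradient vanishes on that interval. It is therefore constant too.

By induction, $\psi_{m-k}=(k+1)\psi_m$ for $0\le k\le m$. As $\psi_0=0$, all the $\psi_j$ vanish. This contradicts $\sum_j\psi_j(\infty)=1$. \qed

\begin{remark}
Under \eqref{S}, formulas \eqref{tau} and \eqref{vconv} also give
\[
\lim_\n e^{-\gamma_{\n,j}}\kappa_{\n,j}=\frac{\sG_j(\infty)}{\sqrt{\sG_{j-1}(\infty)\sG_{j+1}(\infty)}} .
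\]
Apart from the factor $2\pi$, which we have absorbed in $W_j$, the corresponding formulas in the arXiv versions of \cite{GL1,GL2} differ from this one by the denominator. The denominator is needed: multiplying $\sigma_1$ by a constant changes $\sG_m(\infty)$ but not $\kappa_{\n,m}$.
\end{remark}

\subsection{Proof of Theorem \ref{thm1}}\label{sec:thm1}
Take $m=2$ and $\n=(n,0)$. Then \eqref{ML} says that
\[
\iint \frac{x^k\cA_{\n,2}(y)}{x-y}\D\sigma_1(x)\D\sigma_2(y)=0,\qquad 0\le k<n .
\]
So $Q_{\n,2}=Q_n$ and $K_\n=K_n$. Also $\lambda_\n=n\lambda$, whence $\gamma_{\n,j}=n\gamma_j$ and $\Phi_{\n,j}=\Phi_j^n$. Theorem \ref{thm2} now gives \eqref{norm2} and the assertions about $Q_n$.

Reversing the order of the two measures exchanges $P_n$ and $Q_n$. By \eqref{lambda}, it leaves the equilibrium measure of each interval unchanged. The assertions about $P_n$ follow. The function $\sG_1^*$ is given by \eqref{G} for $j=1$, with $W$ replaced by $(2\pi\sqrt{\rho_1}\,\sigma_1',\,2\pi\sqrt{\rho_2/\rho_1}\,\sigma_2')$. \qed

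\subsection{A singular example}
Without \eqref{classical}, the monic polynomials $Q_n$ alone do not detect condition \eqref{S}. This is why the unrestricted converse is stated in terms of $K_n$. The example is a sparse Riesz product; compare \cite{Khr} for the unit circle.

\begin{proposition}\label{riesz}
Let $\Delta_1\cap\Delta_2=\emptyset$ and $\sigma_1=\omega_1$. There is a singular measure $\sigma_2$ on $\Delta_2$ for which $Q_n/\Phi_2^n$ converges locally uniformly in $\Omega_2$.
\end{proposition}

\begin{proof}
Let $\sigma$ be a measure on $\Delta_2$, and let $w$ be monic of degree $n$ with zeros in $\Delta_1$. Put $\mathcal X(\sigma,w)=(U-U(\infty),\nu)$, computed for the triple $(n,w,1)$. We measure distances between such pairs with standard translation invariant metrics for locally uniform and weak star convergence. We need three facts.

First, let $\log s\in L^1(\omega_2)$. By Theorem \ref{thm3}(b), $\mathcal X(\sigma,w)$ tends to
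\[
\mathcal X(\sigma):=\bigl(\sP_2[\log s](\infty)-\sP_2[\log s],\ \omega_2\bigr)
\]
as $n\to\infty$, uniformly in $w$.

Second, for fixed $n$, $\mathcal X(\sigma,w)$ is weak star continuous on measures $\sigma$ with infinite support, uniformly in $w$. Indeed, $l$ depends continuously on the moments of $\sigma/|w|$, and $w$ ranges over a compact set.

Third, let $|\varphi-1|\le t\le1/2$. Then the distance from $\mathcal X(\varphi\sigma,w)$ to $\mathcal X(\sigma,w)$ is at most $\varepsilon(t)$, where $\varepsilon(t)\to0$ as $t\to0$, independently of $\sigma,n,w$. To see this, let $\tilde l$ be the orthonormal polynomial for $\varphi\sigma/|w|$. In $L^2(\sigma/|w|)$ we have $\|\tilde l\|^2\le1/(1-t)$. The product $\langle\tilde l,l\rangle$ is the ratio of the leading coefficients, so it is at least $(1+t)^{-1/2}$. Hence $\|\tilde l-l\|^2\le3t$. This controls $\tilde\nu-\nu$ in total variation. By Lemma \ref{point}, it also controls $\tilde U-U=2\log|\tilde l/l|$ on compact sets.

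Write $\zeta=e^{i\vartheta}$ on $\T$, and put
\[
t_k=\frac1{2\sqrt k},\qquad\sigma^{(0)}=\omega_2,\qquad \sigma^{(k)}=(1+t_k\cos M_k\vartheta)\,\sigma^{(k-1)} .
\]
We choose integers $N_k,M_k$ inductively, from $N_0=M_0=1$. Take $N_k>N_{k-1}$ so that $\mathcal X(\sigma^{(k-1)},w)$ is within $2^{-k}$ of $\mathcal X(\sigma^{(k-1)})$ for $n\ge N_k$. Then take $M_k\ge3M_{k-1}$ so large that replacing $\sigma^{(k-1)}$ by $\sigma^{(k)}$ moves $\mathcal X(\cdot)$, and every $\mathcal X(\cdot,w)$ with $n\le N_k$, by at most $2^{-k}$. This is possible by the second fact, and because $\sP_2[\log(1+t_k\cos M_k\vartheta)]$ is a fixed harmonic function of $\zeta^{M_k}$.

Since $\sum t_k^2=\infty$, the weak star limit $\sigma_2$ of the $\sigma^{(k)}$ is a continuous singular probability measure \cite[Chapter V, \S7]{Zyg}. For $N_k\le n\le N_{k+1}$, the pair $\mathcal X(\sigma_2,w)$ is within $2^{1-k}+\varepsilon(t_k)$ of $\mathcal X(\sigma^{(k-1)})$. The latter converges as $k\to\infty$.

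Now take $\n=(n,0)$ and $w=Q_{\n,1}$. We conclude that $U_2-U_2(\infty)$ converges locally uniformly and that $\nu_2\to\omega_2$. Then $h_1$ converges, and so does $U_1$, by Theorem \ref{thm3}(b). Thus $Y$ converges uniformly after subtraction of constant vectors. Since $R$ maps constant vectors to constant vectors, \eqref{master} shows that $u_2=v_2-v_2(\infty)$ converges locally uniformly. So does $Q_n/\Phi_2^n$.
\end{proof}

\end{document}
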